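# Accuracy of many-electron Schrödinger equation simulation by the Zalka-Wiesner method with detection of quantum noise through antisymmetry

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Gate noise in the Zalka-Wiesner method is studied for a system of $\eta$ electrons. The known fidelity estimate, obtained for random states, decays exponentially with $\eta$. We prove an exponential law for the state actually simulated, with a corrected exponent and an explicit remainder. We then show that the antisymmetry of the wave function exposes almost all errors, without any encoding. The algorithm is supplemented with a few tests. If $\mu$ errors occur on average, a run passes the tests with probability close to $\exp(-\mu)$, and its output then has infidelity $O(\mu/\eta)$. The accuracy of the whole wave function is thus set by the noise acting on a single electron. This requires that the simulated state have no macroscopic fluctuations, which we prove for two classes of interacting systems. The bounds hold to all orders in the noise. Faults in the tests are included and do not change the scaling for sufficiently long simulations.

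## 1. INTRODUCTION

The dynamics of many interacting electrons is among the most important targets of quantum computing. In the method of Zalka and Wiesner [1,2], the coordinates of each particle are stored in a separate register, and the quantum Fourier transform (QFT) switches between coordinates and momenta at every time step. The method underlies grid-based simulation of chemical dynamics [3,4].

Bogdanov, Bogdanova, Fastovets and Lukichev [5] studied how noise in the QFT limits this method. They took an approximate QFT fidelity for random states [6] and raised it to a power equal to the number of transforms. They checked the result numerically for one particle and extrapolated it to many electrons, leaving Fermi statistics aside. Related decay laws appear in [7,8], and a recent work treats the QFT under combined static and dissipative noise [9]. Shorter circuits, from the truncated QFT [10] to the linear-size adaptive QFT [11], reduce the number of gates per electron. The total number of errors still grows in proportion to the number of electrons.

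Errors can also be detected through symmetry. Barenco et al. [12] showed, to lowest order and with ideal projections, that symmetrizing $R$ redundant copies of a computer reduces the error of each copy by a factor $R$. The mechanism used here is theirs, with the entangled electron registers taking the place of independent copies. Verification of particle number or parity is standard [13,14], but it misses whole classes of local errors, such as phase flips. Rule et al. [15] found that an antisymmetry check serves as a proxy for fidelity in a three-particle state preparation. Antisymmetric measurements built from random swap tests are studied in [16].

The present work proves that antisymmetry reduces the infidelity of a complete interacting simulation by a factor of order $\eta$. Section 2 describes the model. Section 3 derives the fidelity of the unmodified algorithm. Section 4 presents the algorithm with error detection and the main result. Section 5 applies it to interacting electrons, and Section 6 gives the conclusions.

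## 2. GENERAL SCHEME OF THE METHOD FOR MANY ELECTRONS

Each of $\eta\ge2$ electrons occupies a register with $n$ qubits per coordinate and one spin qubit. We use atomic units. The evolution over a time $t=n_t\Delta t$ consists of $n_t$ steps

$$U_{\Delta t}=IQFT\cdot\exp(-iT\Delta t)\cdot QFT\cdot\exp(-iV\Delta t). \tag{1}$$

Here $T$ is the kinetic energy and $V$ is any potential symmetric in the electrons. The initial state is pure and antisymmetric.

A *layer* is one gate of the Fourier circuit applied to all $\eta$ registers. Ideal layers and the diagonal factors in (1) commute with permutations of the registers. Hence the ideal state $\psi_g$ after every layer $g$ is antisymmetric.

We use the noise model of [5]. Each Hadamard gate is accompanied by $\exp(ie\xi Y)$, and each controlled phase gate by $\exp(-ie\xi|11\rangle\langle11|)$. Here $e$ is the noise level and the $\xi$ are independent standard normal variables. Averaging over $\xi$ multiplies the coherences between the two eigenspaces of a Hermitian unitary $E$ by $\exp(-2\kappa_g)$, where

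$$E=Y,\ \ \kappa_g=e^2\quad\text{(Hadamard)};\qquad E=\mathrm{diag}(1,1,1,-1),\ \ \kappa_g=e^2/4\quad\text{(phase)}. \tag{2}$$

Each averaged channel commutes with its ideal gate. The noise of layer $g$ is therefore exactly $\exp(\kappa_g\mathcal N)$, with

$$\mathcal N(\rho)=\sum_{i=1}^{\eta}(E_i\rho E_i-\rho), \tag{3}$$

where $E_i$ acts on register $i$. Errors thus strike each register at unit rate in a fictitious time $s$, in which layer $g$ lasts $\kappa_g$. A step contains six transforms per electron. The mean numbers of errors per electron and in total are

$$\kappa=\sum_g\kappa_g=6n_te^2\left(n+\frac{n(n-1)}{8}\right),\qquad \mu=\eta\kappa. \tag{4}$$

For each layer put $\bar E=\eta^{-1}\sum_iE_i$, and define

$$m_g=\langle\psi_g|\bar E|\psi_g\rangle,\qquad \chi=\max_g\ \eta\,\mathrm{Var}_{\psi_g}\bar E. \tag{5}$$

These quantities depend only on the noiseless evolution. One always has $\chi\le\eta$. Bounded $\chi$ means normal fluctuations, while $\chi\sim\eta$ is the usual signature of a macroscopic superposition [17]. Section 5 gives bounds on $\chi$.

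Fidelity is measured against the output of the noiseless circuit. The proofs are written in the frame moving with that circuit, where the ideal state $\psi$ is constant. This change of frame commutes with permutations, so it preserves relations (6) and (12) below. A prime denotes $d/ds$.

## 3. QUANTUM NOISE INFLUENCE ON THE ACCURACY: AN APPROACH BASED ON EXCHANGE SYMMETRY

Let $\Pi$ be the projector onto antisymmetric states, and put $\theta=\eta/(\eta-1)\le2$. Errors occur at total rate $\eta$. The following lemma shows that they return a state to the antisymmetric subspace at a rate of at most $\theta$.

**Lemma 1.** For every layer,

$$\Pi E_i\Pi=\bar E\Pi,\qquad \sum_iE_i\Pi E_i=\eta\bar E^2\Pi+R,\qquad 0\le R\le\theta(1-\Pi). \tag{6}$$

*Proof.* A permutation multiplies $\Pi$ by a sign, so $\Pi E_i\Pi$ does not depend on $i$. This gives the first equality. The operator $M=\sum_iE_i\Pi E_i$ commutes with permutations, hence with $\Pi$, and $\Pi M\Pi=\eta\bar E^2\Pi$. Thus $R=(1-\Pi)M(1-\Pi)\ge0$.

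Let $\Pi_i$ antisymmetrize all registers except $i$. It commutes with $E_i$ and satisfies $\Pi\le\Pi_i$, so $M\le\sum_i\Pi_i$. This sum is central in the group algebra of $S_\eta$. Taking the trace shows that it equals $\eta k/d$ on an irreducible representation of dimension $d$, where $k$ is the multiplicity of the sign representation of $S_{\eta-1}$.

By the branching rule [18], the restriction to $S_{\eta-1}$ contains once each Young diagram obtained by removing a box. Apart from the sign representation, only the diagram $(2,1^{\eta-2})$ has $k\neq0$. For it $k=1$ and $d=\eta-1$. ∎

**Theorem 1.** Let $\rho$ be the output of the noisy algorithm and $F=\langle\psi|\rho|\psi\rangle$. Put

$$\Lambda=\eta\sum_g\kappa_g(1-m_g^2),\qquad \delta=\frac{\mu}{\eta}\left(\sqrt{\chi+2}+\sqrt{\chi\mu}\right)^2 .$$

Then

$$|F-\exp(-\Lambda)|\le\delta,\qquad 0\le\mathrm{Tr}\,\Pi\rho-F\le\delta. \tag{7}$$

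*Proof.* The state $\rho(s)$ commutes with permutations, and hence with $\Pi$. By (3) and (6), its block $\rho_A=\Pi\rho\Pi$ obeys

$$\rho_A'=\eta(\bar E\rho_A\bar E-\rho_A)+D,\qquad D=\sum_i\Pi E_i(\rho-\rho_A)E_i\Pi\ge0, \tag{8}$$

with $\mathrm{Tr}\,D=\mathrm{Tr}\,R\rho\le2$.

Put $Q=\Pi-|\psi\rangle\langle\psi|$, $u=\mathrm{Tr}\,Q\rho$ and $\varphi=(\bar E-m_g)\psi$. Then $Q\varphi=\varphi$ and $\|\varphi\|^2\le\chi/\eta$. Since $Q\bar E\Pi=|\varphi\rangle\langle\psi|+Q\bar EQ$, the Hilbert-Schmidt norm of $Q\bar E\rho_A^{1/2}$ is at most $\|\varphi\|+\sqrt u$. Equation (8) gives

$$u'\le\chi+2+2\sqrt{\chi\eta u},\qquad u(0)=0. \tag{9}$$

The function $y(s)=\big(\sqrt{(\chi+2)s}+s\sqrt{\chi\eta}\big)^2$ satisfies $y'\ge\chi+2+2\sqrt{\chi\eta y}$. Comparing $u(s)$ with $y(s+s_0)$ and letting $s_0\downarrow0$ gives $u\le y$. Since $y(\kappa)=\delta$, the second claim follows.

Equation (8) also gives

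$$F'+\eta(1-m_g^2)F=2\eta m_g\,\mathrm{Re}\langle\varphi|\rho|\psi\rangle+\eta\langle\varphi|\rho|\varphi\rangle+\langle\psi|D|\psi\rangle .$$

By the Cauchy-Schwarz inequality, $|\langle\varphi|\rho|\psi\rangle|\le\|\varphi\|\sqrt u$. The right side is therefore at most $2\sqrt{\chi\eta y}+\chi+2\le y'$ in absolute value. Variation of constants gives the first claim. ∎

For fixed $\mu$ and bounded $\chi$, the exponential law becomes exact as $\eta\to\infty$. Random states have on average $m_g=0$ for Hadamard gates and $m_g=1/2$ for phase gates. These values give

$$\Lambda_0=6\eta n_te^2\left(n+\frac{3n(n-1)}{32}\right). \tag{10}$$

To leading order in $e$, this is the exponent of formulas (9) and (15) of [5], applied to $3\eta$ coordinates.

The exponent $\Lambda_0$ can be wrong by an unbounded factor. Take $\eta=8^k$ free spin-polarized electrons filling the momentum labels $0,\dots,2^k-1$ in each direction. Then $\chi\le1$ by Section 5. Each phase gate of the standard circuit acts on a qubit whose value is a bit of the momentum label, and each bit serves fewer than $n$ gates in this way. Only $k$ bits can be nonzero, and the gates served by the others have $m_g=1$. Hence $\Lambda\le6\eta n_te^2n(1+k/4)$. Set $n=k^2$ and let $k\to\infty$ with $\Lambda_0$ fixed. Then (7) gives $F\to1$ instead of $\exp(-\Lambda_0)$.

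## 4. THE ZALKA-WIESNER METHOD WITH ERROR DETECTION

By (7), an ideal projection $\Pi$ at the end of a run leaves an infidelity of at most $\delta/F$. This bound is poor when $F$ is small, for two reasons. A damaged state has time to return to the antisymmetric subspace. Also, the probability of passing depends on the state, so postselection may favor wrong states. We introduce one test for each effect.

**Exchange test.** Choose uniformly at random $\lfloor\eta/2\rfloor$ disjoint pairs of registers and apply a swap test to each pair. The test is passed if all pairs are found antisymmetric. It takes $O(\eta n)$ gates.

**Balance test.** For a given layer, this is a two-outcome measurement whose passing Kraus operator is

$$B=\sqrt{1-\bar E^2/2}. \tag{11}$$

To implement it, compute the eigenvalue of each $E_i$ into an ancilla and sum the results with a tree of adders. Rotate a flag qubit by an angle determined by the sum, uncompute, and measure the flag. The sum has $\eta+1$ possible values, so $O(\eta)$ gates and ancillas suffice.

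By (6), noise empties the antisymmetric subspace at the rate $\eta(1-\bar E^2)$. Balance tests applied at rate $2\eta$ reject at the rate $\eta\bar E^2$. The total is the same for all states, much as in the uniformization of a Markov chain.

Assume $\eta e^2\le1/20$. The modified algorithm is as follows.

1. After layer $g$, apply its balance test a Poisson-distributed number of times, with mean $2\eta\kappa_g$.
2. Divide the layers greedily into consecutive blocks with $\eta\sum\kappa_g\le1/4$. Apply one exchange test after each block.
3. At the end, apply $r$ more exchange tests. Accept the run if every test was passed.

Every block except the last has $\eta\sum\kappa_g>1/5$. The number of exchange tests is thus $N\le5\mu+r+1$, and the mean number of all tests is

$$\nu=2\mu+N\le7\mu+r+1.$$

We allow each test to be faulty, independently, with probability $q$. A faulty test performs an arbitrary operation and may report either outcome. If each elementary operation fails with probability $O(e^2)$, then $q=O(\eta ne^2)$.

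**Lemma 2.** Let $K$ be the passing projector of an exchange test, and let $\mathbb E$ denote the average over pairings. Then

$$K\Pi=\Pi,\qquad \mathbb E K\le\Pi+\tfrac12(1-\Pi). \tag{12}$$

*Proof.* The equality holds because an antisymmetric state is antisymmetric in each pair. The average $\mathbb EK$ is central, so it equals $\mathrm{rank}\,K/d$ on an irreducible representation of dimension $d$.

Consider the pairings $\{12,34,\dots\}$ and $\{23,45,\dots\}$, completing the second by $\{\eta,1\}$ if $\eta$ is even. A vector in the ranges of both projectors changes sign under every adjacent transposition, so it is antisymmetric. In any irreducible representation other than the sign representation, the two ranges therefore intersect trivially. They have equal dimensions, so $2\,\mathrm{rank}\,K\le d$. ∎

**Theorem 2 (main result).** Let $P$ be the probability of acceptance and $F_{\rm acc}$ the fidelity of the accepted state. For every symmetric potential and every antisymmetric initial state,

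$$F_{\rm acc}\ge1-\varepsilon,\qquad \varepsilon=(2\chi+\theta)\frac{\mu}{\eta}+2^{-r}+5q\nu, \tag{13}$$

$$(1-\varepsilon)\exp(-\mu)\le P\le\exp(-\mu+\varepsilon). \tag{14}$$

*Proof.* Let $\rho$ now be the unnormalized state of the runs that have passed all tests so far. The operator $B$ commutes with every $E_i$ of its layer. The noise of the layer and its averaged faultless balance tests therefore combine exactly into

$$\rho'=\mathcal N(\rho)+2\eta(B\rho B-\rho). \tag{15}$$

We bound $P$ from above and $PF_{\rm acc}$ from below.

*Upper bound.* Put $a=\mathrm{Tr}\,\Pi\rho$ and $b=\mathrm{Tr}\,(1-\Pi)\rho$. For any $\rho\ge0$, equations (6), (11) and (15) give

$$a'=-\eta a+\mathrm{Tr}\,R\rho\le-\eta a+\theta b,\qquad b'=\eta a-\mathrm{Tr}\,(\eta\bar E^2+R)\rho\le\eta a. \tag{16}$$

Suppose that $a\le z$ and $b\le z/2$ at the start of a block, and count $s$ from there. Define

$$\alpha=z\exp(-(\eta-\theta)s),\qquad \beta=\alpha\left(\tfrac32\exp(\eta s)-1\right).$$

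Within the block $\beta\le\alpha$, because $\frac32\exp(1/4)<2$. Hence $\alpha'\ge-\eta\alpha+\theta\beta$ and $\beta'=\eta\alpha+\theta\beta\ge\eta\alpha$. The off-diagonal coefficients of the inequalities (16) are nonnegative, so comparison gives $a\le\alpha$ and $b\le\beta\le\alpha$.

By (12), the exchange test preserves $a$ and at least halves $b$. A faultless block of duration $s_j$ thus reproduces the hypothesis with $z$ replaced by $\tilde z=z\exp(-(\eta-\theta)s_j)$.

Now allow faults, and let $\nu_j$ be the mean number of tests in the block. Runs without a faulty test in the block contribute an operator no larger than the faultless output. The other runs contribute a trace of at most $\frac32zq\nu_j\le2\tilde zq\nu_j$. The hypothesis is therefore reproduced with $\tilde z(1+4q\nu_j)$.

Initially $z=1$. The last $r$ tests leave a trace of at most $z(1+2^{-r-1}+\frac32qr)$. Multiplying all factors gives

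$$P\le\exp(-\mu+\theta\kappa+2^{-r}+4q\nu). \tag{17}$$

*Lower bound.* Keep only the runs without faulty tests. Their state commutes with permutations and obeys (15) with $B\rho B$ multiplied by $1-q$. Each exchange test multiplies the block $\rho_A$ by $1-q$. As in (8), the equation for $\rho_A$ contains a positive source $D$. The remaining terms generate a completely positive evolution, so dropping $D$ can only decrease $\rho_A$.

Using $\bar E^2+2B^2=2$, we obtain $\rho_A\ge(1-q)^N\exp(-\mu)\,\sigma_q(\kappa)$ at the end of the run. Here $\sigma_q(0)=\omega=|\psi\rangle\langle\psi|$ and

$$\sigma_q'=-\mathcal H\sigma_q-2\eta qB\sigma_qB,\qquad \mathcal H\sigma=\frac\eta2[\bar E,[\bar E,\sigma]]+\eta[B,[B,\sigma]]. \tag{18}$$

The generator $-\mathcal H$ produces quantum channels, and $\sigma_q$ is positive with trace at most one. Duhamel's formula gives $\|\sigma_q-\sigma_0\|_1\le2q\mu$.

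It remains to bound $f=\langle\psi|\sigma_0(\kappa)|\psi\rangle$. The map $\mathcal H$ is self-adjoint and nonnegative in the Hilbert-Schmidt product $(\cdot,\cdot)$, and

$$\int_0^\kappa(\sigma_0,\mathcal H\sigma_0)\,ds=\frac{1-\|\sigma_0(\kappa)\|_2^2}{2}\le\frac{1-f^2}{2}\le1-f.$$

Put $L=\int_0^\kappa(\omega,\mathcal H\omega)\,ds$. The Cauchy-Schwarz inequality gives

$$1-f=\int_0^\kappa(\omega,\mathcal H\sigma_0)\,ds\le\sqrt{L(1-f)},$$

so $1-f\le L$. Directly from (18), $(\omega,\mathcal H\omega)=\eta\,\mathrm{Var}_\psi\bar E+2\eta\,\mathrm{Var}_\psi B$. The function $\sqrt{1-x^2/2}$ has Lipschitz constant $1/\sqrt2$ on $[-1,1]$, so $\mathrm{Var}_\psi B\le\frac12\mathrm{Var}_\psi\bar E$. Thus $L\le2\chi\kappa$, and

$$PF_{\rm acc}\ge\exp(-\mu)(1-2\chi\kappa-q\nu). \tag{19}$$

Inequalities (17) and (19) give (14), and their ratio gives (13). ∎

The first term in (13) is proportional to $\kappa=\mu/\eta$, which by (4) does not depend on the number of electrons. A term of this kind is unavoidable for tests that pass all antisymmetric states unchanged. Indeed, (8) shows that wrong antisymmetric states acquire the weight $\sum_g\kappa_g\eta\,\mathrm{Var}_{\psi_g}\bar E$ already at order $e^2$.

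For $\kappa<1$, choose $r=\lceil\log_2(1/\kappa)\rceil$. If the tests are as noisy as the rest of the circuit, then $q\nu/\kappa=O\big(\eta(\mu+r)/(nn_t)\big)$. Consequently,

$$1-F_{\rm acc}=O\big((\chi+1)\,n_tn^2e^2\big)\qquad\text{when}\quad nn_t\ge\eta(\mu+r). \tag{20}$$

The exponent (10), by contrast, is of order $\eta\,n_tn^2e^2$. The tests add $O(\eta n(\mu+r))$ gates on average to the $\Theta(\eta n^2n_t)$ gates of the Fourier transforms.

## 5. APPLICATION TO INTERACTING ELECTRONS

It remains to bound $\chi$. Let $x$ label a grid point and a spin value, and let

$$V=\sum_iv(x_i)+\sum_{i<j}w(x_i,x_j),$$

with arbitrary $v$ and symmetric $w$. Let the initial state $\psi_0$ be a Slater determinant of orthonormal orbitals $\phi_1,\dots,\phi_\eta$. Write $T_{xy}$ for the one-electron kinetic matrix in the coordinate basis, and define

$$w_0=\max|w|,\quad J=\max_x\sum_{y\ne x}|w(x,y)|,\quad \tau=\max_x\sum_y|T_{xy}|,\quad \ell=\max_h\sum_x|\phi_h(x)|.$$

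**Proposition.** Both of the following bounds hold:

$$\chi\le\exp\big(16(\eta-1)w_0t\big), \tag{21}$$

$$\chi\le\ell^2\exp\big(2(\tau+2J)t\big). \tag{22}$$

Bound (21) gives $\chi\le1$ for independent electrons. It is independent of $\eta$ in the mean-field regime $w_0=O(1/\eta)$, for any grid and any range of interaction.

Bound (22) covers localized initial orbitals and summable interactions of any strength, such as a screened Coulomb potential on the grid. At fixed grid spacing $\Delta x$, it is independent of $\eta$ and of the box size. Here $\tau=3\pi^2/(2\Delta x^2)$, since the entries of $T$ alternate in sign and their absolute row sum is the largest eigenvalue.

*Proof.* The argument follows the growth of commutators, in the manner of Lieb and Robinson [19]. One-register gates can be absorbed into the observable. It thus suffices to bound $\mathrm{Var}_{\psi_0}O$ for $O=W^\dagger(\sum_jA_j)W$. Here $A$ is a Hermitian one-electron operator with $\|A\|\le1$, and $W$ is a product of at most $n_t$ kinetic and $n_t$ potential factors.

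Let $G$ project onto the orthogonal complement of the occupied orbitals, and let $c$ denote fermionic annihilation operators. On antisymmetric $\eta$-electron states, $\sum_iG_i=\sum_hc(\phi_h)c^\dagger(\phi_h)$ counts the excited electrons. Its eigenvalues are nonnegative integers, and its kernel is spanned by $\psi_0$. Its expectation in the vector $O\psi_0$ therefore bounds the variance. Since $G_i$ and $c^\dagger(\phi_h)$ annihilate $\psi_0$,

$$\mathrm{Var}_{\psi_0}O\le\sum_i\|[G_i,O]\|^2,\qquad \mathrm{Var}_{\psi_0}O\le\sum_h\|[c^\dagger(\phi_h),O]\|^2. \tag{23}$$

To prove (21), let $d_j(X)$ be the largest norm of a commutator of $X$ with a norm-one operator on register $j$. One-register unitaries preserve $d_j$. Averaging $X$ over unitary conjugations of registers $j$ and $k$ changes it by at most $d_j+d_k$ and makes it commute with $w_{jk}$. Hence $\|[X,w_{jk}]\|\le2w_0(d_j+d_k)$.

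The pair terms commute, so an interaction step conjugates an operator on register $j$ only by $\prod_{k\ne j}\exp(-iw_{jk}\Delta t)$. By the Leibniz rule, the step increases $d_j$ by at most $4w_0\Delta t\sum_{k\ne j}(d_j+d_k)$. It thus multiplies $\sum_jd_j$ by at most $1+8(\eta-1)w_0\Delta t$. Since $\sum_jd_j(G_i)\le1$,

$$\|[G_i,O]\|\le\sum_jd_j(WG_iW^\dagger)\le\exp\big(8(\eta-1)w_0t\big).$$

The first inequality in (23) now gives (21).

To prove (22), work in Fock space and put $\|X\|_*=\max_x\|[X,c_x]\|$ for Hermitian $X$. A one-body observable with $\|A\|\le1$ has $\|X\|_*\le1$. Also, $\|[U^\dagger XU,c_x]\|=\|[X,Uc_xU^\dagger]\|$. For the kinetic and potential factors, $Uc_xU^\dagger$ equals respectively

$$\sum_y[\exp(iT\Delta t)]_{xy}\,c_y\qquad\text{and}\qquad c_x\exp\Big(i\Delta t\Big[v(x)+\sum_{y\ne x}w(x,y)c_y^\dagger c_y\Big]\Big).$$

The kinetic factor multiplies $\|X\|_*$ by at most $\exp(\tau\Delta t)$. Since $\|[X,c_y^\dagger c_y]\|\le2\|X\|_*$, the potential factor multiplies it by at most $1+2J\Delta t$. Therefore $\|[c^\dagger(\phi_h),O]\|\le\ell\exp((\tau+2J)t)$, and the second inequality in (23) gives (22). ∎

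Table 1 evaluates the formulas for $n=8$, $\chi=1$ and $r=12$. The first three rows have the grid and step count used in [5], where only the Fourier transforms are noisy. For so short a run, equally noisy tests would make (13) uninformative. The last two rows describe longer runs with noisy tests, assuming $q=100\eta e^2$.

Table 1. Values of the analytical expressions (10) and (13). No simulation is involved.

| $\eta$ | $e$ | $n_t$ | $q$ | Fidelity estimate $\exp(-\Lambda_0)$ of [5] | Lower bound on $F_{\rm acc}$ | $\exp(-\mu)$ |
|---|---|---|---|---|---|---|
| 100 | 0.005 | 10 | 0 | 0.14 | 0.93 | 0.11 |
| 500 | 0.003 | 10 | 0 | 0.028 | 0.975 | 0.017 |
| 1000 | 0.001 | 10 | 0 | 0.45 | 0.997 | 0.41 |
| 1000 | $10^{-4}$ | $10^3$ | $10^{-3}$ | 0.45 | 0.90 | 0.41 |
| 1000 | $10^{-5}$ | $10^5$ | $10^{-5}$ | 0.45 | 0.996 | 0.41 |

It was suggested in [5] that a fidelity near 0.01 can be compensated by more measurements. Repetition alone does not remove the bias caused by erroneous runs. Theorem 2 supplies a way to discard those runs, at a cost of about $\exp(\mu)$ attempts per accepted state. For $n=8$, $\mu\approx1.13\Lambda_0$. Gate-by-gate probabilistic error cancellation [14,20] of the noise (3) has the larger sampling cost $\exp(4\mu)$. It is unbiased, but yields expectation values rather than the state itself.

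The proofs of both theorems use only permutation symmetry and the form (3). With the appropriate $\kappa$, they also cover the truncated QFT and phase noise in the gates of the kinetic factor.

Several limitations remain. The number of attempts is exponential in $\mu$, so the method does not replace fault tolerance. The balance tests require the noise parameters to be known. Bounds (21) and (22) grow quickly with time, and bounded $\chi$ is not proved for the full-strength unscreened Coulomb interaction. As in [5], errors in state preparation and in the pair-potential circuit are not included.

## 6. CONCLUSIONS

An exponential law for the fidelity of the noisy many-electron Zalka-Wiesner algorithm has been proved, with a state-dependent exponent and an explicit remainder. The earlier exponent is recovered for random-state averages and is shown to fail for some physical states.

A version of the algorithm with exchange and balance tests has been constructed. For states with normal fluctuations, the infidelity of an accepted run is of the order of the error accumulated by one electron, rather than by all $\eta$ electrons. This remains true with noisy tests when the simulation is long enough. The price is an acceptance probability close to $\exp(-\mu)$.

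The fluctuation condition has been proved at fixed evolution time for mean-field interactions and for screened interactions on a grid.
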